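\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cpx}[1]{\|#1\|}
\newcommand{\dft}{\delta}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\clD}{\overline{\D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nn}{\Z_{\ge0}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}

\title[Quantitative self-similarity]{Integer complexity and addition chains: Quantitative self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
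Let $\cpx{n}$ be the least number of ones in a formula for $n$ built with addition and multiplication, and let $\D$ be the set of defects $\dft(n)=\cpx{n}-3\log_3 n$. Altman and Arias de Reyna proved that $\clD'=\clD+1$. We sharpen this to an asymptotic formula. If $\eta\in\clD$ has Cantor--Bendixson rank $k$, then the number of $n\le x$ with defect near $\eta$ is $c_\eta(\log_3x)^{k+1}+O((\log x)^k)$, and we determine $c_\eta$ explicitly.

We also prove self-similarity, and an asymptotic formula of the same form, for a family of complexity measures that includes formulas with subtraction, addition chains, star chains and addition-subtraction chains. The method is to regard a computation as a network and to delete the edges that carry a negligible share of its paths.

As applications, we prove the conjectures of Altman and of Altman and Arias de Reyna on addition chain defects, and we show that the exceptional set of a substantial polynomial lies in finitely many hyperplanes.
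\end{abstract}

\maketitle

\section{Introduction}

The \emph{integer complexity} $\cpx{n}$ of a positive integer $n$ counts the ones in a shortest formula for $n$ that uses only $1$, addition, multiplication and parentheses. For example,
\[14=(1+1)((1+1)(1+1+1)+1),\]
and no shorter formula exists, so $\cpx{14}=8$. The function goes back to Mahler and Popken \cite{MP} and was popularized by Guy \cite{Guy}. It is always at least $3\log_3n$, and Altman and Zelinsky \cite{AZ} began the study of the excess.

\begin{defn}
The \emph{defect}, \emph{stable complexity} and \emph{stable defect} of $n$ are
\[\dft(n)=\cpx{n}-3\log_3n,\quad \cpx{n}_\st=\min_{j\ge0}(\cpx{3^jn}-3j),\quad \dft_\st(n)=\cpx{n}_\st-3\log_3n.\]
We write $\D$ and $\D_\st$ for the sets of values of $\dft$ and $\dft_\st$.
\end{defn}

Altman \cite{Awo} showed that $\D$ is well-ordered, of type $\omega^\omega$. With Arias de Reyna he then found a self-similarity in it. Below, $S'$ is the set of limit points of $S$.

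\begin{thm}[{\cite[Theorems 1.3 and 1.15]{AA}}]\label{old}
We have $\clD'=\clD+1$ and $\clD=\overline{\D_\st}=\D_\st+\Nn$.
\end{thm}

We strengthen this theorem in two ways. We count the integers responsible for each limit point, and we show that the phenomenon is not special to integer complexity. Our proofs do not use Theorem~\ref{old}.

\subsection{Counting near a point of the defect set}

Put
\[A(x;\eta,\eps)=\#\{n\le x:|\dft(n)-\eta|<\eps\}.\]
Call an ordered factorization $q=q_0\cdots q_k$ into positive integers \emph{efficient} if $\cpx{q}_\st=\cpx{q_0}_\st+\dots+\cpx{q_k}_\st$, and let $\tau_{k+1}(q)$ be the number of these. Factors equal to $1$ are allowed. Since $\cpx{1}_\st=0$, we have $\tau_{k+1}(q)\ge1$.

\begin{thm}[Quantitative self-similarity theorem]\label{quant}
Let $\eta=\dft_\st(q)+k$, where $3\nmid q$ and $k\in\Nn$. For each sufficiently small $\eps>0$, as $x\to\infty$,
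\[A(x;\eta,\eps)=\frac{(k+1)^k}{((k+1)!)^2}\,\tau_{k+1}(q)\,(\log_3x)^{k+1}+O\big((\log x)^k\big).\]
Every other real number has a neighborhood containing no defect.

If subtraction is allowed in formulas, and all the quantities above are redefined accordingly, the same holds with the main term multiplied by $2^k$.
\end{thm}

The identity $\clD'=\clD+1$ can be read off from this. A single defect is shared by only $O(\log x)$ integers up to $x$, so $\eta$ is a limit point when $k\ge1$. When $k=0$, the numbers $q3^j$ account for all but boundedly many of the integers counted, so $\eta$ is isolated.

Summing over $\eta$ gives a global count for integer complexity.

\begin{cor}\label{global}
Let $s\ge0$ and $k=\lfloor s\rfloor$. The number of $n\le x$ with $\dft(n)\le s$ is
\[\frac{(k+1)^k}{((k+1)!)^2}\Bigg(\sum_{\substack{3\nmid q\\ \dft_\st(q)\le s-k}}\tau_{k+1}(q)\Bigg)(\log_3x)^{k+1}+O\big((\log x)^k\big),\]
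and the sum is finite.
\end{cor}

For $s=1,2,3$ the leading constants are $1/2$, $1/4$ and $1/9$. The order of magnitude $(\log x)^{k+1}$ was found in \cite{AZ}. Konyagin and Oganesyan \cite{KO} have proved upper bounds that are uniform in $s$. Our error terms are not uniform in $s$.

\subsection{Self-similarity for other measures of complexity}

An \emph{addition chain} for $n$ is a sequence $1=a_0,\dots,a_r=n$ in which each term after the first is the sum of two earlier terms, possibly equal. The least possible $r$ is denoted $\ell(n)$. In a \emph{star chain} one summand is always the preceding term. In an \emph{addition-subtraction chain} differences are allowed too.

Formulas and chains both compute the number of paths in a directed graph. In Section~\ref{prelim} we define \emph{flexible classes} of such graphs. Each one determines a complexity $\cpx{n}$, integers $m\ge2$ and $\mu\ge1$, and a defect $\dft(n)=\cpx{n}-\mu\log_mn$. Formulas, with or without subtraction, are examples with $m=\mu=3$. The three kinds of chain are examples with $m=2$ and $\mu=1$.

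In this generality $\D_\st$ denotes the set of defects that are least in their class modulo $1$. As in \cite{AA}, $S(\alpha)$ is the element with index $\alpha$ of a well-ordered set $S$, indices starting from $1$.

\begin{thm}[General self-similarity theorem]\label{general}
For every flexible class:
\begin{enumerate}
\item We have $\clD'=\clD+1$ and $\clD=\overline{\D_\st}=\D_\st+\Nn$.
\item If $\eta\in\D_\st+k$ with $k\in\Nn$, there is a positive rational $c_\eta$ such that, for each sufficiently small $\eps>0$,
\[A(x;\eta,\eps)=c_\eta(\log_mx)^{k+1}+O\big((\log x)^k\big).\]
\item If the class does not use subtraction, then $\clD$ is well-ordered, and
\[\clD(\omega^k\alpha)=\clD(\alpha)+k\qquad(1\le\alpha<\omega^\omega,\ k\in\Nn).\]
\end{enumerate}
\end{thm}

The defects of addition-subtraction chains are not well-ordered \cite{Aadc}. So self-similarity does not depend on well-ordering, although the proof in \cite{AA} does. We have not found a closed formula for $c_\eta$ in the case of chains.

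\subsection{The method: Deleting light edges}

A computation of bounded defect consists of boundedly many steps together with boundedly many runs of multiplications by $m$. Allowing the runs to have infinite length produces a compact space on which the defect is continuous. At a point of this space, an edge that jumps over an infinite run contributes nothing to the value, but still costs $1$. If there are $b$ such edges, deleting them shows that the limiting defect exceeds a stable defect by an integer that is at least $b$. The same $b$ edges show that the nearby integers depend on at most $b+1$ parameters.

Several ingredients have earlier sources. The path-counting view of addition chains is found in Pippenger \cite{Pip} and Knuth \cite[\S4.6.3]{Knuth}, and the latter also bounds the number of steps that are not doublings. Flammenkamp \cite{Fl} used such a bound to enumerate chains with few small steps, and Masierak \cite{Mas} compresses runs of doublings to make stabilization effective. Our treatment of unexpectedly cheap integers in Proposition~\ref{lower} adapts the idea of \cite[Proposition~4.3]{AA}, with counting in place of order types.

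\subsection{Applications to earlier conjectures}

Let $\D^\ell$ be the set of all $\ell(n)-\log_2n$. Altman \cite{Aadc} conjectured that $\D^\ell\cap[0,k]$ has order type $\omega^k$, and proved it for $k\le2$. He also raised the question for restricted chains. The stronger \cite[Conjecture~A.4]{AA} predicts that $\D^\ell$ is self-similar, and \cite{AA} asks the same about star chains and Hansen chains (defined in Section~\ref{chains}). We settle these questions.

\begin{thm}[Addition chain theorem]\label{adc}
Let $k\in\Nn$.
\begin{enumerate}
\item We have $\overline{\D^\ell_\st}=\D^\ell_\st+\Nn$, and $\overline{\D^\ell}(\omega^k\alpha)=\overline{\D^\ell}(\alpha)+k$ for $1\le\alpha<\omega^\omega$. The same holds for star chains and for Hansen chains.
\item The set $\D^\ell\cap[0,k]$ has order type $\omega^k$. This remains true if chains are restricted to any set that contains, for every $n$, a chain no longer than the one given by the binary method.
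\end{enumerate}
\end{thm}

In \cite[Conjecture~A.4]{AA} the right side of the index relation is printed without a closure bar. The bar is needed, since $\overline{\D^\ell}(\omega)=1\notin\D^\ell$.

Finally, \cite{AA} shows that the exceptional set of a substantial polynomial is small in an order-theoretic sense, and announces a stronger result for a future paper. We show in Corollary~\ref{hyper} that this set lies in finitely many hyperplanes.

\subsection{Structure of the paper}

Section~\ref{prelim} sets up networks and flexible classes. Section~\ref{templates} builds the compact space, and Section~\ref{main} uses it to prove Theorem~\ref{general}. Section~\ref{formulas} specializes to formulas and proves Theorem~\ref{quant}. Section~\ref{chains} proves Theorem~\ref{adc}.

\section{Preliminaries}\label{prelim}

\subsection{Networks}

A \emph{network} $G$ is a finite acyclic directed multigraph, with a sign on each edge and a distinguished source and sink, in which every vertex lies on a \emph{full path}, meaning a path from the source to the sink. The sign of a path is the product of the signs of its edges. The \emph{value} $\val(G)$ is the absolute value of the sum of the signs of all full paths. We define $\val(G-B)$ in the same way when a set $B$ of edges has been deleted. A class of networks \emph{does not use subtraction} if all its edges are positive.

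Let $d(v)$ be the in-degree of $v$, and let $N(v)$ be the number of paths from the source to $v$, ignoring signs. An edge $u\to v$ is \emph{light} if some edge $u'\to v$ has $N(u')>N(u)$. Every vertex except the source is entered by an edge that is not light.

Fix an integer $\theta\ge-1$. The \emph{cost} of $G$ is
\[\cpx{G}=\sum_{v\ne\text{source}}(d(v)+\theta).\]
Let $m$ minimize $(d+\theta)/\log d$ over integers $d\ge2$, and put
\[\mu=m+\theta,\qquad g(d)=d+\theta-\mu\log_md.\]
Thus $m=3$ when $\theta=0$, and $m=2$ when $\theta=-1$.

The function $g$ is strictly convex and is nonnegative at positive integers. Two integer zeros greater than $1$ would therefore be consecutive. They would give $d^{d+1+\theta}=(d+1)^{d+\theta}$, which is impossible. So $g(d)>0$ for all positive integers $d\ne m$, except for $d=1$ when $\theta=-1$. Also $g(d)\to\infty$.

When $\val(G)\ne0$, put $\dft(G)=\cpx{G}-\mu\log_m\val(G)$. Choosing an incoming edge at every vertex other than the source determines a full path, and all full paths arise this way. Hence $\val(G)\le\prod d(v)$, and $\dft(G)\ge\sum g(d(v))\ge0$.

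A \emph{run} of length $t\ge1$ is a sequence of vertices $u_0,\dots,u_t$ with two properties: for $1\le i\le t$, the edges entering $u_i$ are $m$ edges of one sign from $u_{i-1}$; and no other edges leave $u_1,\dots,u_{t-1}$. The sign of the run is the product of these $t$ signs.

\subsection{Flexible classes}

\begin{defn}
Let $\G$ be a class of networks whose values include every positive integer, and let $\cpx{n}$ be the least cost of a member with value $n$. We call $\G$ \emph{flexible} if:
\begin{enumerate}
\item[(F1)] $\cpx{n+1}\le\cpx{n}+1$ and $\cpx{mn}\le\cpx{n}+\mu$ for all $n$.
\item[(F2)] If $B$ is a set of light edges of $G\in\G$ and $n=\val(G-B)\ne0$, then $\cpx{n}\le\cpx{G}-|B|$.
\item[(F3)] A run in a member of $\G$ can be replaced, without leaving $\G$, by some run of the same sign and of any prescribed length.
\item[(F4)] If $\theta=-1$, no member has a vertex of in-degree $1$.
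\end{enumerate}
\end{defn}

\begin{prop}
Integer complexity, with or without subtraction, comes from a flexible class. So do the minimal lengths of addition chains, star chains and addition-subtraction chains.
\end{prop}

\begin{proof}
For formulas take $\theta=0$. Represent $1$ by an edge, addition by parallel composition, and multiplication by series composition. Formulas become the series-parallel networks with positive edges, and the cost is the number of ones. Subtraction corresponds to allowing both signs: in one direction push minus signs down to the leaves, and in the other take the absolute value of each subformula. Deleting an edge substitutes $0$ for a $1$, and zeros can be simplified away, so (F2) holds for every set of edges. A run is a product of factors $\pm(1+1+1)$, which gives (F3).

For chains take $\theta=-1$. After discarding unused terms, give each term a vertex, entered by an edge from each of its two summands. The cost is then the length. Subtraction again corresponds to signs, by taking absolute values. At most one edge entering a vertex is light. Deleting it turns that term into a copy of an earlier one, up to sign, and the copy can be omitted. In a star chain an edge from the preceding term is never light, so the result is again a star chain. This proves (F2). Condition (F3) only changes a number of consecutive doublings.

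Conditions (F1) and (F4) are clear in all cases.
\end{proof}

For any $\theta\ge0$, the series-parallel networks and the class of all networks are flexible for the same reasons.

From now on we fix a flexible class. Put $\dft(n)=\cpx{n}-\mu\log_mn\ge0$, and define $\D$, $\D_\st$ and $A(x;\eta,\eps)$ as in the introduction. When $m$ is prime, $\dft(n)\equiv\dft(n')\pmod1$ exactly when $n/n'$ is a power of $m$. So for formulas and chains, $\D_\st$ has its usual meaning.

Let $\E=\D+\Nn$. Each $\eta\in\E$ lies in $\D_\st+k$ for a unique $k\ge0$, which we call its \emph{rank}, $\rk\eta$. For $\eta\notin\E$ put $\rk\eta=-1$. If $\eta\in\E$ and $j$ is a positive integer, then $\rk(\eta-j)<\rk\eta$.

Throughout, $L=\log_mx$, and $|\bt|$ is the sum of the coordinates of $\bt$.

\subsection{Sums of powers}

A subset of $\Z^r$ is \emph{definable} if it is first-order definable in $(\Z,+,<)$, that is, in Presburger arithmetic. A \emph{quasi-polynomial} is a function given by a rational polynomial on each residue class to some modulus. We use the one-parameter case of a theorem of Woods.

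\begin{thm}[\cite{Woods}]\label{woods}
Let $S\subseteq\Nn^r\times\Nn$ be definable, and suppose that its fiber $S_M$ over each $M\in\Nn$ is finite. Then $|S_M|$ agrees with a quasi-polynomial for all large $M$.
\end{thm}

We also need two standard observations.

\begin{prop}\label{powers}
We have:
\begin{enumerate}
\item For real $c_1,\dots,c_r$, the set $\{\ba\in\Z^r:\sum c_im^{a_i}>0\}$ is definable.
\item For integers $c_1,\dots,c_r$, there is a $D$ such that every vanishing sum $\sum c_im^{a_i}$ splits into vanishing subsums, within each of which the exponents differ by at most $D$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), use induction on $r$. Discard zero coefficients and choose $D_0$ with $m^{D_0}\min|c_i|>\sum|c_i|$. If one exponent exceeds all the others by more than $D_0$, its coefficient determines the sign. Otherwise two exponents differ by at most $D_0$. There are finitely many choices of the pair and the difference, and for each choice the two terms merge into one.

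For (2), choose $D_0$ with $m^{D_0}>\sum|c_i|$. Sort the exponents and cut at every gap larger than $D_0$. If $a$ is the first exponent beyond the lowest group, the sum of that group is an integer multiple of $m^a$ and is smaller than $m^a$ in absolute value. So it vanishes. Remove it and repeat. We may take $D=rD_0$.
\end{proof}

\section{Templates}\label{templates}

\begin{defn}
A \emph{template} $T$ is a directed multigraph on vertices $w_0,\dots,w_p$, with signed edges that all go forward, together with a set $R\subseteq\{1,\dots,p\}$. For $j\in R$ we require that exactly one edge enters $w_j$, and that it comes from $w_{j-1}$. These are the \emph{run edges}, and the others are \emph{plain}. A plain edge $w_a\to w_b$ \emph{spans} $j\in R$ if $a<j\le b$.

A network with source $w_0$ and sink $w_p$ has \emph{shape} $(T,\bt)$, where $\bt=(t_j)_{j\in R}$, if it is obtained by replacing each run edge $w_{j-1}\to w_j$ by a run of the same sign and of length $t_j$. Its vertices inherit a linear order. It is \emph{sorted} if $N$ is nondecreasing in this order.
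\end{defn}

For a plain edge $e$, let $h_e(\bt)$ be the sum of the $t_j$ over all $j$ spanned by $e$. Define
\begin{equation}\label{phi}
\Phi_T(\bt)=\sum_P\operatorname{sign}(P)\prod_{e\in P\text{ plain}}m^{-h_e(\bt)},
\end{equation}
where $P$ ranges over the paths from $w_0$ to $w_p$ in $T$. For each $j\in R$, such a path either uses the run edge into $w_j$ or uses exactly one plain edge spanning $j$, and not both. So there is an integer $C_T$ such that every $G$ of shape $(T,\bt)$ satisfies
\begin{equation}\label{shape}
\cpx{G}=C_T+\mu|\bt|,\qquad \val(G)=m^{|\bt|}|\Phi_T(\bt)|.
\end{equation}
In particular $\dft(G)=C_T-\mu\log_m|\Phi_T(\bt)|$ when the value is nonzero.

\begin{prop}\label{finite}
For each $s$ there is a finite set $\mathcal T_s$ of templates such that every $G\in\G$ with $\dft(G)\le s$ is a sorted network of shape $(T,\bt)$ for some $T\in\mathcal T_s$ and some $\bt$.
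\end{prop}

\begin{proof}
Since $N$ does not decrease along edges, we can list the vertices as $v_0,\dots,v_r$ so that edges go forward and $N$ is nondecreasing. The source comes first and the sink last. Put $d_i=d(v_i)$ and $\rho_i=N(v_i)/N(v_{i-1})\le d_i$. As $\val(G)\le\prod\rho_i$,
\[s\ge\sum_{i=1}^r(d_i+\theta-\mu\log_m\rho_i),\]
and the $i$th term is at least $g(d_i)\ge0$. So the in-degrees are bounded, where ``bounded'' means in terms of $s$ and $\theta$.

Call $i$ \emph{slow} if $d_i\ne m$ or $\rho_i\le m-\frac13$. By (F4) and the properties of $g$, a slow index contributes at least a fixed positive amount to the sum. So the number of slow indices is bounded. If $i\ge2$ and neither $i-1$ nor $i$ is slow, then all $m$ edges entering $v_i$ come from $v_{i-1}$. For otherwise
\[\rho_i\le m-1+1/\rho_{i-1}<m-\tfrac25.\]

Call $i$ \emph{mixed} if the edges entering $v_i$ are $m$ edges from $v_{i-1}$, not all of one sign. Let $M_i$ be the largest absolute value of the signed path count from the source to any of $v_0,\dots,v_i$. Always $M_i\le d_iM_{i-1}$, and $M_i\le(m-1)M_{i-1}$ when $i$ is mixed. As $\val(G)\le M_r$, each mixed index adds $\mu\log_m\frac m{m-1}$ to the lower bound $\sum g(d_i)$ for $\dft(G)$. So the number of mixed indices is bounded too.

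Call $v_i$, for $i\ge1$, \emph{regular} if the edges entering it are $m$ edges of one sign from $v_{i-1}$, and \emph{irregular} otherwise. We have bounded the number of irregular vertices. Mark the source, the sink, the irregular vertices, and the tails of all edges entering irregular vertices. The marked vertices $w_0,\dots,w_p$ are bounded in number.

An unmarked vertex is regular. Its outgoing edges enter regular vertices, so they all go to the next vertex in the list. Hence an irregular $w_j$ directly follows $w_{j-1}$, while for a regular $w_j$ the vertices from $w_{j-1}$ to $w_j$ form a run. Contracting these runs to run edges gives a template of bounded size.
\end{proof}

We may assume that every $T\in\mathcal T_s$ arises in this way from a member of $\G$.

For each $n$ with $\dft(n)\le s$, choose $G_n\in\G$ of value $n$ and cost $\cpx{n}$, and let $z_n=(T,\bt)$ be the shape given by Proposition~\ref{finite}. These points lie in the compact space
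\[\bigsqcup_{T\in\mathcal T_s}\{1,2,\dots,\infty\}^{R(T)}.\]
Let $\Omega_s$ be their closure. Setting $m^{-\infty}=0$ extends each $\Phi_T$ continuously. On $\Omega_s$ we have $|\Phi_T|\ge m^{(C_T-s)/\mu}$. Therefore
\[\dft(z)=C_T-\mu\log_m|\Phi_T(z)|\]
is a continuous real function on $\Omega_s$, and $\dft(z_n)=\dft(n)$.

For $z\in\Omega_s$ with template $T$, let $B(z)$ be the set of plain edges that span some $j$ with $z_j=\infty$. Choose $t^*\ge2$ such that $m^{t^*}$ exceeds every in-degree of $T$. Let $U_z$ be the open neighborhood of $z$ consisting of the points $(T,\bt)$ with $t_j=z_j$ when $z_j$ is finite, and $t_j\ge t^*$ when $z_j=\infty$.

The next proposition is the central step.

\begin{prop}\label{delete}
Let $z\in\Omega_s$ and $z_n\in U_z$. Then the edges of $B(z)$ are light in $G_n$, the number $n'=\val(G_n-B(z))$ is nonzero, and
\[\cpx{n}-\mu\log_mn'=\dft(z).\]
Consequently $\rk\dft(z)\ge|B(z)|$ for every $z\in\Omega_s$.
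\end{prop}

\begin{proof}
Write $z_n=(T,\bt)$. Suppose $w_a\to w_b$ spans $j$ and $z_j=\infty$. Since $G_n$ is sorted,
\[N(w_b)\ge N(w_j)=m^{t_j}N(w_{j-1})>d(w_b)N(w_a).\]
So some edge entering $w_b$ has a tail with larger $N$ than $w_a$, and our edge is light.

Deleting $B(z)$ removes exactly those terms of \eqref{phi} that vanish at $z$. The other terms are constant on $U_z$. Hence $n'=m^{|\bt|}|\Phi_T(z)|\ne0$, and the stated equation follows from \eqref{shape}.

Every $U_z$ contains some $z_n$. For this $n$, condition (F2) gives $\cpx{n'}\le\cpx{n}-|B(z)|$. Thus $\dft(z)-\dft(n')=\cpx{n}-\cpx{n'}$ is an integer that is at least $|B(z)|$.
\end{proof}

\section{Proving the general theorem}\label{main}

We first describe the integers whose defect is close to a given number.

\begin{prop}\label{upper}
Let $\eta$ be real, $k=\rk\eta$ and $s=|\eta|+1$. There are $\eps\in(0,1)$ and a finite set $Z_\eta\subseteq\Omega_s$, on which $\dft=\eta$, such that each $n$ with $|\dft(n)-\eta|<\eps$ has $z_n\in U_z$ for some $z\in Z_\eta$. Moreover:
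\begin{enumerate}
\item If $k=-1$, there is no such $n$. If $k=0$, each such $n$ has $\dft(n)=\eta$. If $\G$ does not use subtraction, each such $n$ has $\dft(n)\le\eta$.
\item Each such $n$ can be written as
\[n=m^{y_0}\sum_i\pm m^{\lambda_i(y_1,\dots,y_k)}\qquad(y_0,\dots,y_k\in\Z),\]
where the list of signs and integral affine forms $\lambda_i$ is one of finitely many lists depending only on $\eta$.
\item For $z\in Z_\eta$, there are $O(L^{|B(z)|+1})$ integers $n\le x$ with $z_n\in U_z$. In particular $A(x;\eta,\eps)=O(L^{k+1})$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\{z\in\Omega_s:\dft(z)=\eta\}$ is compact, so finitely many of its points $z$ give sets $U_z$ that cover it. The rest of $\Omega_s$ is compact as well, so $\dft$ stays a positive distance from $\eta$ there. This gives $Z_\eta$ and $\eps$. By Proposition~\ref{delete}, $|B(z)|\le k$ for all $z\in Z_\eta$.

If $k=-1$, this forces $Z_\eta=\emptyset$. If $k=0$, then $B(z)=\emptyset$, so $\Phi_T$ is constant on $U_z$. Without subtraction, every term of \eqref{phi} is nonnegative, so $\Phi_T\ge\Phi_T(z)$ on $U_z$. This proves (1).

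On $U_z$, the function $h_e$ is constant unless $e\in B(z)$. So by \eqref{phi} and \eqref{shape}, $n$ is determined by $y_0=|\bt|$ and the numbers $h_e(\bt)$ for $e\in B(z)$, and it has the form in (2). These parameters lie between $0$ and $|\bt|$. Since $C_T+\mu|\bt|=\cpx{n}\le s+\mu\log_mn$, they are at most $L+O(1)$, which proves (3).
\end{proof}

The upper bound at points of smaller rank now yields a matching lower bound.

\begin{prop}\label{lower}
If $\rk\eta=k\ge0$ and $\eps>0$, then $A(x;\eta,\eps)\gg L^{k+1}$ for large $x$.
\end{prop}

\begin{proof}
Shrink $\eps$ so that Proposition~\ref{upper} applies at $\eta-j$ for all integers $1\le j\le\eta$. Write $\eta=\dft(q)+k$. For positive integers $t_0,\dots,t_k$ put
\[n_0=qm^{t_0},\qquad n_i=(n_{i-1}+1)m^{t_i}\quad(1\le i\le k).\]
Since $n_{i-1}+1\equiv1\pmod m$, the number $n_k$ determines $t_k,t_{k-1},\dots,t_0$ in turn. Also
\[1\le n_k/(qm^{|\bt|})\le(1+m^{-t_0})^k.\]
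By (F1), $\cpx{n_k}=\cpx{q}+k+\mu|\bt|-j$ for some integer $j\ge0$. So once $t_0$ exceeds a constant,
\[\eta-j-\eps<\dft(n_k)\le\eta-j,\]
and in particular $j\le\eta$. We obtain $\gg L^{k+1}$ distinct integers $n_k\le x$ in this way. Those with $j\ge1$ number $O(L^k)$ by Proposition~\ref{upper}, since $\rk(\eta-j)<k$. The others are counted by $A(x;\eta,\eps)$.
\end{proof}

\begin{prop}\label{quasi}
For every bounded interval $I$, the number of $n\le m^M$ with $\dft(n)\in I$ agrees with a quasi-polynomial for all large integers $M$.
\end{prop}

\begin{proof}
Take $s\ge\sup I$, and consider all pairs $(T,\bt)$ with $T\in\mathcal T_s$ and finite $t_j\ge1$. By (F3), each is the shape of a member of $\G$, whose cost and value are given by \eqref{shape}. Order the pairs by cost, then by a fixed ordering of $\mathcal T_s$, then lexicographically by $\bt$. Call a pair \emph{canonical} if its value is positive, its defect lies in $I$, and it is the first pair with that value.

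If a canonical pair has value $n$, then $\dft(n)\le s$. So $z_n$ is among our pairs, the canonical pair has cost $\cpx{n}$, and $\dft(n)\in I$. Conversely, if $\dft(n)\in I$, the first pair with value $n$ has cost $\cpx{n}$ and is canonical. We must therefore count canonical pairs of value at most $m^M$.

The cost is affine in $\bt$. Up to sign, the value is a fixed signed sum of powers of $m$ with exponents linear in $\bt$. By Proposition~\ref{powers}(1), we can definably compare a value with zero, with another value, with $m^M$, or with a fixed real multiple of $m^{|\bt|}$. Comparisons of the last kind express that the defect lies in $I$. So the family to be counted is definable, and Theorem~\ref{woods} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Propositions~\ref{upper}(1) and~\ref{lower} show that $\clD=\E=\D_\st+\Nn$, and that points of rank $0$ are isolated. An integer of defect exactly $\eta$ is determined by its complexity, so there are only $O(L)$ of them up to $x$. By Proposition~\ref{lower}, every point of positive rank is therefore a limit point. Thus $\clD'=\clD+1$. The isolated points of a countable closed set are dense in it, by Baire's theorem, so $\overline{\D_\st}=\clD$. This proves (1).

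For (2), take $\eps$ small. The function $M\mapsto A(m^M;\eta,\eps)$ is nondecreasing, has order $M^{k+1}$, and is eventually a quasi-polynomial. All its constituent polynomials therefore have degree $k+1$ and the same positive rational leading coefficient. Placing $x$ between consecutive powers of $m$ gives the asymptotic formula.

It remains to see that the coefficient does not depend on $\eps$. By (1), the $k$th derived set of $\clD$ is $\E+k$, and $\eta$ is isolated in it. So for small $\eps'<\eps$, every point of the compact set $\{\xi:\eps'\le|\xi-\eta|\le\eps\}$ has rank less than $k$. Finitely many applications of Proposition~\ref{upper}(3) show that this set contains the defects of only $O(L^k)$ integers up to $x$.

For (3), Proposition~\ref{upper}(1) shows that no real number is a limit of defects from above. As $\clD$ is bounded below, it is well-ordered. The limit points of a closed well-ordered set of reals are its elements of limit index. Hence $\clD(\omega\alpha)=\clD'(\alpha)=\clD(\alpha)+1$, and we iterate.
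\end{proof}

\section{The leading constant for formulas}\label{formulas}

In this section $\cpx{n}$ is integer complexity, either without subtraction ($\kappa=1$) or with it ($\kappa=2$). In both cases $\cpx{ab}\le\cpx{a}+\cpx{b}$. It follows that
\[\cpx{ab}_\st\le\cpx{a}_\st+\cpx{b}_\st,\qquad\cpx{3a}_\st=\cpx{a}_\st+3,\]
and that $\cpx{3^ta}=\cpx{a}_\st+3t$ for large $t$. Fix $\eta=\dft_\st(q)+k$ with $3\nmid q$ and $k\ge0$.

\begin{defn}
A \emph{labeled tree} consists of a rooted tree on the vertex set $\{0,\dots,k\}$, an efficient factorization $q=q_0\cdots q_k$, and a sign $\sigma_u=\pm1$ for each non-root vertex $u$. If $\kappa=1$, all signs must be $+1$. Define
\begin{equation}\label{tree}
F_v=q_vX_v\prod_{u\text{ a child of }v}(F_u+\sigma_u).
\end{equation}
Let $F$ be the polynomial at the root, and write $F(3^\bt)=F(3^{t_0},\dots,3^{t_k})$.
\end{defn}

For $\kappa=1$ these are, up to powers of $3$, the low-defect trees of \cite{Ath} that are substantial in the sense of \cite{AA}. By Cayley's formula, there are $\kappa^k(k+1)^k\tau_{k+1}(q)$ labeled trees.

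\begin{prop}\label{most}
For small $\eps$, all but $O(L^k)$ of the integers counted by $A(x;\eta,\eps)$ equal $F(3^\bt)$ for some labeled tree and some $\bt\in\Nn^{k+1}$ with $|\bt|\le L+1$.
\end{prop}

\begin{proof}
By Proposition~\ref{upper}(3), we may assume that $z_n\in U_z$, where $z\in Z_\eta$ and $B=B(z)$ has exactly $k$ elements. Put $G=G_n$ and $n'=\val(G-B)$. Proposition~\ref{delete} gives $\cpx{n}-3\log_3n'=\eta$. Hence $n'\le3n$, the ratio $n'/q$ is a power of $3$, and
\[\cpx{n'}_\st=\cpx{n}-k.\]
The right side is the number of edges of $G-B$. So every edge of $G-B$ lies on a full path of $G-B$, since otherwise deleting it would give a formula for $n'$ with fewer than $\cpx{n'}_\st$ ones.

Let $K$ be a network occurring in the series-parallel decomposition of $G$, such that $K-B$ has a path between the terminals of $K$. We claim that there is a rooted tree with $|B\cap K|+1$ vertices, with signs, and with a possibly empty product of formulas at each vertex $v$, of absolute value $W_v$, such that:
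\begin{itemize}
\item the formulas together use each edge of $K-B$ once;
\item $\val(K-B)=\prod W_v$;
\item $\val(K)$ is given by \eqref{tree} with $W_v$ in place of $q_vX_v$.
\end{itemize}

We use induction on $K$. If $K$ contains no edge of $B$, one vertex suffices. If $K$ is a series composition, merge the roots of the trees of its two parts.

Otherwise $K$ is a parallel composition of $K_1$ and $K_2$, and it contains an edge spanning some $j$ with $z_j=\infty$. In the vertex order, the terminals of $K$ lie on opposite sides of the $j$th run. Every plain edge spanning $j$ is in $B$, so every path of $K-B$ between the terminals traverses this run. The run has length at least $2$, so these paths share a non-terminal vertex. They therefore all lie in one part, say $K_1$.

No edge of $K_2$ now lies on a full path of $G-B$, so all edges of $K_2$ belong to $B$. They are thus all light, and so $K_2$ has no vertices besides its terminals. Hence $K$ is obtained from $K_1$ by adding edges of $B$ in parallel, one at a time. Each changes the value by $\pm1$, and by $+1$ if $\kappa=1$. For each we attach a new root carrying the empty product. This proves the claim.

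Take $K=G$. Then $\prod W_v=n'$ and $\sum\cpx{W_v}_\st\le\cpx{n}-k=\cpx{n'}_\st$, and subadditivity forces equality. Writing $W_v=q_v3^{t_v}$ with $3\nmid q_v$ gives an efficient factorization of $q$. We have $n=F(3^\bt)$ and $q3^{|\bt|}=n'\le3x$.
\end{proof}

Call $\bt\in\Nn^{k+1}$ \emph{$H$-generic} if $|\ba\cdot\bt|>H$ for every nonzero $\ba\in\{-H,\dots,H\}^{k+1}$. The other vectors lie in finitely many hyperplanes. Expanding \eqref{tree} gives
\begin{equation}\label{expand}
F(3^\bt)=\sum_S\pm q_S3^{t_S},\qquad q_S=\prod_{v\in S}q_v,\quad t_S=\sum_{v\in S}t_v,
\end{equation}
where $S$ ranges over the subtrees containing the root. We will use three facts about this sum.
\begin{itemize}
\item For $H$-generic $\bt$, any two of the exponents $t_S$ differ by more than $H$.
\item As $H\to\infty$, we have $F(3^\bt)/(q3^{|\bt|})\to1$ uniformly over $H$-generic $\bt$.
\item Each standard basis vector is an indicator vector $1_S$ or a difference of two. To see this, take the paths from the root to a vertex and to its parent.
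\end{itemize}

\begin{prop}\label{generic}
If $H$ is large enough in terms of $q$ and $k$, and $\bt$ is $H$-generic, then $n=F(3^\bt)$ satisfies
\[\cpx{n}=\cpx{n}_\st=\cpx{q}_\st+k+3|\bt|.\]
\end{prop}

\begin{proof}
Each $t_v$ exceeds $H$, so $\cpx{q_v3^{t_v}}=\cpx{q_v}_\st+3t_v$. By \eqref{tree}, the right side is thus an upper bound for $\cpx{n}$, and hence for $\cpx{n}_\st$. Suppose that $\cpx{n}_\st$ is smaller by $j\ge1$. Then $\dft_\st(n)=\eta-j+o(1)$ as $H\to\infty$, so $j$ is bounded.

Choose $i$ with $\dft(3^in)=\dft_\st(n)$. For large $H$, Proposition~\ref{upper} applies to $3^in$ at the point $\eta-j$, whose rank is less than $k$. Rank $-1$ is impossible by part (1) of that proposition. By part (2), after absorbing $i$ into $y_0$, the number $n$ is a signed sum of powers of $3$ whose exponents are affine forms in at most $k$ integer parameters. These sums come from a finite list that does not depend on $H$.

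Subtract this sum from \eqref{expand} and apply Proposition~\ref{powers}(2). For $H\ge D$, a vanishing subsum contains at most one term of \eqref{expand}, and that term cannot vanish alone. So every $t_S$ is within $D$ of one of the affine forms. Hence every $t_v$ is within $O(1)$ of an integral linear form in the parameters, again from a finite list.

Any $k+1$ such forms in $k$ variables satisfy a nontrivial integer relation. So $\ba\cdot\bt=O(1)$ for one of finitely many nonzero integer vectors $\ba$. Neither these vectors nor the bound depend on $H$. This contradicts genericity when $H$ is large.
\end{proof}

\begin{prop}\label{unique}
Let $H$ be large enough in terms of $q$ and $k$. Suppose that $F(3^\bt)=F'(3^{\bt'})$ for two labeled trees and two $H$-generic vectors. Then some permutation of $\{0,\dots,k\}$ carries the first labeled tree and vector to the second.
\end{prop}

\begin{proof}
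Apply Proposition~\ref{powers}(2) to the difference of the two expansions \eqref{expand}. By genericity, each vanishing subsum has exactly one term from each. The coefficients are prime to $3$. So we get a bijection $S\mapsto S'$ under which the signed coefficients agree and $t_S=t'_{S'}$.

It follows that $t'_v=\ba_v\cdot\bt$ for some $\ba_v\in\{0,\pm1\}^{k+1}$. The vector $\sum_{v\in S'}\ba_v-1_S$ is orthogonal to $\bt$, and its entries are at most $k+2$ in absolute value. By genericity it is zero. So the endomorphism $\phi$ of $\Z[X_0^{\pm1},\dots,X_k^{\pm1}]$ defined by $X_v\mapsto X^{\ba_v}$ sends $F'$ to $F$. The vectors $1_S$ generate $\Z^{k+1}$, so the $\ba_v$ do too, and $\phi$ is an automorphism. Give $X^\ba$ the weight $\ba\cdot\bt'$ in the domain and $\ba\cdot\bt$ in the target. Then $\phi$ preserves weights.

We now match the trees, starting from their roots. Suppose $\phi(F'_{v'})=F_v$. The unique term of least weight in $F_v$ is $\pm q_vX_v$. So $q'_{v'}=q_v$, $\phi(X_{v'})=X_v$ and $t'_{v'}=t_v$. Canceling gives
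\[\prod_{u'}\phi(F'_{u'}+\sigma'_{u'})=\prod_u(F_u+\sigma_u),\]
where the products are over the children of $v'$ and of $v$.

Each $F_u+\sigma_u$ has the form $PX_u\pm1$, with $P\ne0$ free of $X_u$. It is irreducible, because in any factorization one factor is, up to a unit, free of $X_u$, and so divides $1$. The same applies to the factors on the left, since $\phi$ is an automorphism. By unique factorization, the factors match up to signed monomials.

In every factor, the term of least weight is constant and the term of greatest weight has a positive coefficient. So matched factors are equal. Thus $\sigma'_{u'}=\sigma_u$ and $\phi(F'_{u'})=F_u$ for matched children, and we continue downward.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
Fix a small $\eps$, and then a large $H$. By Proposition~\ref{generic}, every value $F(3^\bt)$ at an $H$-generic vector has defect within $\eps$ of $\eta$. Only $O(L^k)$ vectors with $|\bt|\le L+O(1)$ fail to be generic. So by Proposition~\ref{most}, $A(x;\eta,\eps)$ differs by $O(L^k)$ from the number of distinct values $F(3^\bt)\le x$ at generic vectors.

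For each labeled tree there are $L^{k+1}/(k+1)!+O(L^k)$ such vectors. A generic vector has distinct coordinates, so the permutations of $\{0,\dots,k\}$ act freely on pairs consisting of a labeled tree and a generic vector. By Proposition~\ref{unique}, each value comes from exactly $(k+1)!$ pairs. Therefore
\[A(x;\eta,\eps)=\frac{\kappa^k(k+1)^k\tau_{k+1}(q)}{(k+1)!}\cdot\frac{L^{k+1}}{(k+1)!}+O(L^k).\]
The statement about other real numbers is Proposition~\ref{upper}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{global}]
Points of $[0,s]$ have rank at most $k$. Those of rank $k$ are the numbers $\dft_\st(q)+k$ with $3\nmid q$ and $\dft_\st(q)\le s-k$, and distinct $q$ give distinct points. There are finitely many, since $\clD$ has no limit point below $1$. Apply Theorem~\ref{quant} in small disjoint neighborhoods of them. The defects in these neighborhoods are at most $s$, by Proposition~\ref{upper}(1). The rest of $[0,s]$ is compact and consists of points of smaller rank, so it contributes $O(L^k)$.
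\end{proof}

In \cite{AA}, a low-defect polynomial $f$ of degree $k$ with leading coefficient $a$ is called \emph{substantial} if its base complexity is $\cpx{a}_\st+k$. Its \emph{exceptional set} then consists of the $(n_1,\dots,n_k)\in\Nn^k$ with
\[\cpx{f(3^{n_1},\dots,3^{n_k})}_\st<\cpx{a}_\st+k+3(n_1+\dots+n_k).\]

\begin{cor}\label{hyper}
The exceptional set of a substantial polynomial is contained in a finite union of affine hyperplanes.
\end{cor}

\begin{proof}
By \cite[Proposition~3.8]{AA}, $f$ comes from a low-defect tree whose edge labels are $1$ and whose vertex labels form an efficient factorization of $a$. Write the vertex labels as $q_v3^{i_v}$ with $3\nmid q_v$, and number the root $0$. In our notation,
\[X_0f(X_1,\dots,X_k)=F(3^{i_0}X_0,\dots,3^{i_k}X_k).\]
If $(n_1,\dots,n_k)$ avoids finitely many hyperplanes, then $(n_0+i_0,\dots,n_k+i_k)$ is $H$-generic for all large $n_0$. Proposition~\ref{generic} then shows that $(n_1,\dots,n_k)$ is not exceptional.
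\end{proof}

\section{Applications to addition chains}\label{chains}

A \emph{Hansen chain} \cite[\S4.6.3]{Knuth} is an increasing addition chain in which some terms are underlined, so that each term after the first is the sum of some earlier term and its \emph{anchor}, the largest underlined term below it.

\begin{proof}[Proof of Theorem~\ref{adc}(1)]
For addition chains and star chains, apply Theorem~\ref{general}.

Hansen chains satisfy (F4). They satisfy (F1) because the last term may be underlined. An unused term is not underlined and may be discarded, so shortest Hansen chains give networks. The proofs of parts (1) and (3) of Theorem~\ref{general} do not use (F3). They use (F2) only in Proposition~\ref{delete}, to obtain $\cpx{n'}\le\cpx{n}-|B(z)|$. We verify this inequality directly. Let $v_0,\dots,v_r$ be the vertices of $G_n$ in order, and let $b_i$ count the paths from the source to $v_i$ in $G_n-B(z)$.

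First, no edge from an anchor to its term lies in $B(z)$. Indeed, an edge of $B(z)$ jumps over a run $u_0,u_1,u_2,\dots$. Both edges entering $u_2$ come from $u_1$, so $u_1$ is underlined, and it lies strictly between the ends of the edge.

Second, $b_i$ is nondecreasing. It doubles at each regular vertex. An irregular vertex $w_j$ directly follows $w_{j-1}$. Divide the path counts to these two vertices by $2^t$, where $t$ is the total length of the preceding runs. As in \eqref{phi}, the normalized counts in $G_n-B(z)$ are constant on $U_z$, and they are the limits of the normalized counts in $G_n$ as $z_n\to z$. So they inherit the inequality $N(w_{j-1})\le N(w_j)$.

Now list the distinct values among the $b_i$, and underline those taken at an underlined vertex. Suppose a value first occurs at $i\ge1$, and $v_j$ is the anchor of $v_i$. Then $b_j$ is the largest underlined value below $b_i$. Since $b_i\ne b_j$, the second edge entering $v_i$ was not deleted, so $b_i$ is $b_j$ plus an earlier value. We have obtained a Hansen chain for $b_r=n'$. The deleted edges enter distinct vertices, each of which repeats the value of its anchor. So the length is at most $r-|B(z)|$.
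\end{proof}

\begin{proof}[Proof of Theorem~\ref{adc}(2)]
Let $\mathcal A$ be a set of chains as in the statement. Let $\D^{\mathcal A}$ be the set of defects computed from shortest chains in $\mathcal A$. The only integer in $\D^{\mathcal A}$ is $0$, which settles the case $k=0$. Let $k\ge1$.

We have $\D^{\mathcal A}\subseteq\D^\ell+\Nn=\overline{\D^\ell}$. Also $\overline{\D^\ell}(\omega^k)=\overline{\D^\ell}(1)+k=k$. So $\D^{\mathcal A}\cap[0,k]$ is contained in $\overline{\D^\ell}\cap[0,k)$, which has order type $\omega^k$.

The reverse inequality is Altman's argument \cite{Aadc}. For each tuple of integers $0<a_1<\dots<a_k$, the number $2^{a_k}(1+2^{-a_1}+\dots+2^{-a_k})$ has defect
\[i-\log_2(1+2^{-a_1}+\dots+2^{-a_k})\]
for some $i\in\{1,\dots,k\}$, by comparison with the binary method. For fixed $i$, this increases with the lexicographic order on tuples, which has type $\omega^k$. When a set of type $\omega^k$ is split into finitely many pieces, one piece has type $\omega^k$ \cite{Car}. Splitting according to $i$ finishes the proof.
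\end{proof}

\begin{rem}
Part (1) does not extend to every set of chains allowed in part (2). Take the binary chains together with $(1,2,3,6,12,15)$ and its extensions by doublings. Then $5-\log_215$ is a defect. The defects in $(2,3)$ come from numbers with four ones in binary, other than the numbers $15\cdot2^j$, and the least of these defects is $7-\log_229$. So $6-\log_215$ is not in the closure of the defect set, and self-similarity fails.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Awo} H.~Altman, Integer complexity and well-ordering, \emph{Michigan Math. J.} 64 (2015), 509--538.
\bibitem{Ath} H.~Altman, Integer complexity: representing numbers of bounded defect, \emph{Theoret. Comput. Sci.} 652 (2016), 64--85.
\bibitem{Aadc} H.~Altman, Internal structure of addition chains: well-ordering, \emph{Theoret. Comput. Sci.} 721 (2018), 54--69.
\bibitem{AA} H.~Altman and J.~Arias de Reyna, Integer complexity: stability and self-similarity, arXiv:2111.00671, version of October 16, 2025.
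\bibitem{AZ} H.~Altman and J.~Zelinsky, Numbers with integer complexity close to the lower bound, \emph{Integers} 12 (2012), 1093--1125.
\bibitem{Car} P.~W.~Carruth, Arithmetic of ordinals with applications to the theory of ordered abelian groups, \emph{Bull. Amer. Math. Soc.} 48 (1942), 262--271.
\bibitem{Fl} A.~Flammenkamp, \emph{Drei Beitr\"age zur diskreten Mathematik: Additionsketten, No-Three-in-Line-Problem, Sociable Numbers}, Diplomarbeit, Universit\"at Bielefeld, 1991.
\bibitem{Guy} R.~K.~Guy, Some suspiciously simple sequences, \emph{Amer. Math. Monthly} 93 (1986), 186--190.
\bibitem{Knuth} D.~E.~Knuth, \emph{The Art of Computer Programming}, Vol.~2, 3rd ed., Addison-Wesley, 1997.
\bibitem{KO} S.~Konyagin and K.~Oganesyan, Upper and lower estimates for integer complexity, arXiv:2603.20876.
\bibitem{MP} K.~Mahler and J.~Popken, On a maximum problem in arithmetic (Dutch), \emph{Nieuw Arch. Wiskunde} (3) 1 (1953), 1--15.
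\bibitem{Mas} P.~Masierak, Effective stabilization of shortest addition chains under repeated doubling, arXiv:2611.37265.
\bibitem{Pip} N.~Pippenger, On the evaluation of powers and monomials, \emph{SIAM J. Comput.} 9 (1980), 230--250.
\bibitem{Woods} K.~Woods, Presburger arithmetic, rational generating functions, and quasi-polynomials, \emph{J. Symb. Log.} 80 (2015), 433--449.
\end{thebibliography}

\end{document}
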